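# Deterministic Constant-Round Spanners in MPC via the Pigeonhole Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Dory, Maus, and de Vos (SPAA 2026) proved that an $O(k)$-spanner of a weighted graph, with $O(n^{1+1/k})$ edges, can be computed deterministically in $O(1)$ rounds. Their result holds in linear MPC with $O(m+n)$ total space, and in the Congested Clique. Their proof derandomizes a sampling step by means of a hitting set algorithm. We give a short proof of the same theorem with nothing to derandomize. It has three steps:

1. We cluster an unweighted graph using the pigeonhole principle and maximal families of disjoint sets.
2. We split the edges between clusters into small graphs with $O(n)$ vertices in total, and compute a greedy spanner of each.
3. We reduce a weighted graph to a single unweighted graph on $4n$ vertices.

The only MPC algorithm that we use as a black box is sorting.

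## 1 Introduction

The massively parallel computation (MPC) model [KSV10] describes computation on inputs too large for one machine. In its *linear* regime, a graph with $n$ vertices and $m$ edges is spread over machines with $O(n)$ words of memory each, and the cost of an algorithm is its number of communication rounds. The Congested Clique is a closely related model with one machine per vertex. All graphs in this paper are undirected and simple.

**Spanners in constant rounds.** An $\alpha$-spanner is a subgraph that stretches no distance by more than a factor $\alpha$. The greedy algorithm finds a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges [ADD+93]. Dory, Fischer, Khoury, and Leitersdorf [DFKL21] gave randomized constant-round constructions with stretch $O(k)$. Chechik and Zhang [CZ22] obtained near-optimal stretch and size in the Congested Clique, also with randomization.

**Deterministic algorithms.** Parter and Yogev [PY18] computed $O(k)$-spanners with $O(kn^{1+1/k})$ edges deterministically in $O(\log k)$ rounds of the Congested Clique. Cho, Dory, Maus, and de Vos [CDMV26] reached $O(1)$ rounds and size $O(n^{1+1/k})$ in both models. Their main tool is a deterministic hitting set of size $O(n/d^{0.99})$ for sets of size $d$, which replaces the sampling in [DFKL21]. This suggests the following question.

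> **Question.** Can constant-round spanners be constructed directly, without derandomizing a sampling algorithm?

### 1.1 Contributions

We give a direct construction. It proves the first theorem of [CDMV26] in full, with an explicit stretch.

**Theorem 1.** *Let $k\ge1$ be an integer and let $G=(V,E,w)$ be a graph with $w\colon E\to[\operatorname{poly} n]$. A $(60k-2)$-spanner of $G$ with $O(n^{1+1/k})$ edges can be computed deterministically in $O(1)$ rounds of MPC with $O(n)$ local space and $O(m+n)$ total space. The same spanner can be computed in $O(1)$ rounds of the Congested Clique. The hidden constants do not depend on $k$.*

As in [CDMV26], a result on all-pairs shortest paths (APSP) follows.

**Corollary 2.** *In both models, $O(\log n)$-approximate APSP in weighted graphs can be solved deterministically in $O(1)$ rounds.*

We do not reprove the other results of [CDMV26], on sublinear memory, constant-factor approximations, and general hitting sets.

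**Comparison to prior work.** Table 1 lists the steps of the two proofs. We use three outside results: the size of the greedy spanner, parallel sorting, and Lenzen's routing for the Congested Clique. They are stated as Facts 3, 5, and 8.

| Step | [CDMV26] | This paper |
|---|---|---|
| Cluster centers | 200-wise independent hashing, a tail bound, conditional expectations | Pigeonhole and a maximal disjoint family |
| Sparsification | Two-stage degree-balanced partition | Residue classes |
| All degrees at once | A scheduler for parallel instances of different sizes | One more field in a sort key |
| Weights | Hierarchy of star contractions, with its analysis cited from [CZ22] | One net per scale and one unweighted instance |
| Minimum spanning forest | Cited from [Now21] | Derived from the unweighted case |

*Table 1: The two proofs of Theorem 1.*

## 2 Technical Overview

### 2.1 Regular Graphs in a Nutshell

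Suppose that $G$ is unweighted and $d$-regular, put $t=\sqrt d$, and ignore rounding.

**Clustering.** Split the vertices into their $t$ residue classes modulo $t$. Every vertex has $t$ neighbors in some class, and it keeps only these. The $nt$ kept edges can be cut into $O(t)$ pieces, each of which fits on a machine and concerns one class. In each piece we choose a maximal family of disjoint neighbor sets and call their owners *centers*.

By maximality, every vertex is within two hops of a center. A class has room for only $n/t^2$ disjoint sets of size $t$, so there are $O(n/t)$ centers in all.

**Sparsification.** Split the centers into $t$ equal classes, and group the edges by the classes of their endpoints' centers. This gives $O(t^2)$ pieces that fit on a machine, each involving $O(n/t^2)$ centers. The resulting small graphs have $O(n)$ vertices in total, so their greedy spanners have $O(n^{1+1/k})$ edges in total.

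### 2.2 General Degrees and Weights

The count above has no slack, so we cannot afford to pay it once for every degree class. We instead sort the vertices by degree and start a new level whenever the *sum* of the degrees so far quadruples. Level $i$ uses $t=2^i$, and the costs of all levels add up to $O(n)$ by Cauchy condensation.

For weights, we cluster the light edges of a minimum spanning forest separately at every scale. A forest edge pays for a geometrically decreasing share of a cluster at each scale above its weight. Hence only $O(n)$ clusters matter over all scales.

### 2.3 Further Related Work

Clustering by degree and then sparsifying the cluster graphs is the plan of [DFKL21] and [CDMV26]. Nowicki's spanning forest algorithm [Now21] has the same shape. Sparsifying separately between pairs of vertex classes was used for spanning forests in [KSV10, Kor16, Now21], and for deterministic spanners by Leitersdorf [Lei22]. Taking a maximal family of disjoint neighborhoods is a classical way to choose centers.

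Clustering along a minimum spanning tree at each weight scale comes from work on light spanners [CDNS95, EFN20]. Le and Solomon [LS22] bound the size of a weighted spanner through the number of non-isolated clusters over all scales, and [CZ22] does so in the Congested Clique. Section 5.2 is a variant of these arguments that needs no hierarchy. Appendix A follows a reduction of Hegeman et al. [HPP+15], in the form given by Nowicki.

To our knowledge, the new ingredients are the pigeonhole clustering and the choice of levels that makes its weak guarantee sufficient.

**Outline.** Section 3 fixes the models and primitives. Section 4 gives the clustering, and Section 5 applies it to spanners. Appendix A computes the minimum spanning forest.

## 3 Graphs and MPC Primitives

### 3.1 Graphs

We take $V=[n]=\{1,\dots,n\}$ and assume $m\ge1$. We write $d_H$ for distance in a subgraph $H$. To show that $H$ is an $\alpha$-spanner, it suffices to check $d_H(u,v)\le\alpha\,w(e)$ for every edge $e=\{u,v\}$.

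**Fact 3** ([ADD+93]). *Scan the edges of an unweighted graph on $\nu$ vertices, and keep an edge unless the edges kept so far join its endpoints by a path of length at most $2k-1$. This takes linear space and gives a $(2k-1)$-spanner with $O(\nu^{1+1/k})$ edges, where the constant is absolute.*

**Cluster graphs.** Let $Q\subseteq E$, and let $c$ map the endpoints of these edges to vertices of $G$. The *cluster graph* $Q/c$ is the simple unweighted graph with an edge $\{c(u),c(v)\}$ for each $\{u,v\}\in Q$ with $c(u)\ne c(v)$. It has no other edges and no isolated vertices. Each of its edges carries one edge of $Q$ that gave rise to it, called its *representative*.

**Observation 4.** *Suppose that the edges of $Q$ have weight at most $\omega$. Let $H\subseteq G$ satisfy $d_H(v,c(v))\le\rho$ for all their endpoints $v$, and let $H$ contain the representatives of an $\alpha$-spanner of $Q/c$. Then every $\{u,v\}\in Q$ satisfies*
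$$d_H(u,v)\le 2\rho+\alpha(2\rho+\omega).$$

*Proof.* The vertices $c(u)$ and $c(v)$ are equal or are joined by at most $\alpha$ edges of that spanner. The ends of each such edge are at distance at most $2\rho+\omega$ in $H$, through its representative. ∎

### 3.2 The MPC Model and Its Primitives

We use $P=\Theta(1+m/n)$ machines, each with $\Theta(n)$ words of $O(\log n)$ bits. The total space is therefore $O(m+n)$, and $P=O(n)$. In a round, each machine computes within its memory, and sends and receives $O(n)$ words. The input and output edges are spread over the machines.

**Fact 5** ([Goo99]). *$N$ items spread evenly over $P$ machines can be sorted deterministically in $O(\log N/\log(h+1))$ rounds, with each machine storing and exchanging $h=\Theta(N/P)$ items.*

After padding with dummy items, we have $h=\Theta(n)$ and $N=O(n^2)$. So we can sort $O(m+n)$ items, and learn their ranks, in $O(1)$ rounds.

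**Lemma 6** (Publishing). *Any $O(n)$ words can be made known to all machines in $O(1)$ rounds.*

*Proof.* Collect the words on one machine and cut them into $P$ parts of $O(1+n/P)$ words. Send part $j$ to machine $j$, which forwards it to everyone. Each machine sends and receives $O(n+P)=O(n)$ words. ∎

A *record* is a set of at most $n$ edges, with a name and a *key* of $O(1)$ words. Each of its edges is tagged with both, and the edges may start on different machines. The *size* of a record is its number of edges.

**Lemma 7** (Grouping). *Records of total size $O(m+n)$ can be partitioned into* pieces *in $O(1)$ rounds so that:*

1. *each piece lies on one machine and consists of records with the same key;*
2. *any $K$ keys whose records have total size $S$ account for at most $2K+S/n$ pieces.*

*Proof.* Sort the edges by key and then by record name, and place $n$ consecutive edges on each machine. If a record is split between two consecutive machines, move it entirely to the first. Each machine now holds at most $2n$ edges. A piece consists of all records with a given key on a given machine. A key of total size $s$ occupies $s$ consecutive ranks, so it appears on at most $2+s/n$ machines. ∎

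### 3.3 Simulation in the Congested Clique

In the Congested Clique, each of $n$ nodes knows its incident edges, and in a round it may send $O(\log n)$ bits to every other node.

**Fact 8** ([Len13]). *If every node is the source and the destination of $O(n)$ messages of $O(\log n)$ bits, all messages can be delivered deterministically in $O(1)$ rounds.*

This gives the standard simulation of MPC [BDH18]. Each node plays $O(1)$ of the $P=O(n)$ machines. The nodes announce their degrees, which lets them place $O(n)$ input edges on each machine. Each MPC round is then one application of Fact 8, and so is returning the output edges to their endpoints. It therefore suffices to prove Theorem 1 in MPC.

## 4 Clustering in MPC

In this section $G$ is unweighted. We ignore isolated vertices.

### 4.1 Levels

Apply Lemma 7 with one record for the edges at each vertex, so that every adjacency list lies on one machine. Then publish the degrees.

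Imagine a list of length $2m$ in which each vertex $v$ appears $\deg(v)$ times in a row. The vertices come in nondecreasing order of degree, with ties broken by name. The *level* of $v$ is the least $i\ge0$ such that all copies of $v$ lie in the first $4^in$ positions. Every machine can compute all levels from the degrees.

Let $V_i$ be the set of vertices of level $i$, and let $I$ be the largest level. Let $d_p$ be the degree of the vertex at position $p$. Put $\delta_0=1$, and $\delta_i=d_{4^{i-1}n}$ for $1\le i\le I$. These positions exist, since $4^{I-1}n<2m$ when $I\ge1$. All sums over levels run from $0$ to $I$.

**Lemma 9.** *The degrees in $V_i$ are at least $\delta_i$ and sum to at most $4^in$. Moreover,*
$$\sum_i \frac{4^i}{\delta_i}\le7,\qquad\text{and hence}\qquad\sum_i4^i\le7n.$$

*Proof.* All copies of the vertices of $V_i$ lie in the first $4^in$ positions, which bounds the sum of their degrees. If $i\ge1$, each vertex of $V_i$ has a copy beyond position $4^{i-1}n$, so its degree is at least $\delta_i$. For $i=0$ this bound is trivial.

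Each vertex contributes $1$ to $\sum_p1/d_p$, so this sum is at most $n$. For $1\le i\le I$, there are at least $\frac3{16}4^in$ positions $p$ with $4^{i-2}n<p\le4^{i-1}n$, and they all have $d_p\le\delta_i$. These ranges are disjoint, so $\sum_{i\ge1}4^i/\delta_i\le16/3$. The term $i=0$ adds $1$. The last inequality follows from $\delta_i\le n$. ∎

### 4.2 Centers from the Pigeonhole Principle

**Lemma 10.** *In $O(1)$ rounds we can compute and publish a set $F$ of at most $2n$ edges, and a* center *$c(v)$ for each vertex $v$, with the following properties.*

1. *$c(v)$ has the same level as $v$, and $d_F(v,c(v))\le2$.*
2. *The sets $C_i=c(V_i)$ satisfy $\sum_i2^i|C_i|=O(n)$.*

*Proof.* Let $v\in V_i$. Some residue class $r(v)$ modulo $2^i$ contains at least $\deg(v)/2^i$ neighbors of $v$. Let $S_v$ consist of exactly $\lceil\deg(v)/2^i\rceil$ of them. The edges from $v$ to $S_v$ form a record with key $(i,r(v))$. Group the records of all vertices by Lemma 7.

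In each piece, choose a maximal family of pairwise disjoint sets $S_x$, and put $c(x)=x$ for their owners. For any other vertex $v$ whose record is in the piece, maximality gives a chosen set $S_x$ and a vertex $y\in S_v\cap S_x$. Put $c(v)=x$, and add $\{v,y\}$ and $\{y,x\}$ to $F$. This gives $|F|\le2n$ and the first property. Publish $c$ and $F$.

It remains to count the centers. Level $i$ has at most $2^i$ keys. By Lemma 9, its records have total size at most
$$\frac{4^in}{2^i}+n\le2\cdot2^in.$$
So it has at most $4\cdot2^i$ pieces.

The sets chosen in one such piece are disjoint, have size at least $\delta_i/2^i$, and lie in one residue class modulo $2^i$. That class has at most $n/2^i+1\le8n/2^i$ vertices, because $2^i\le7n$. Hence the piece has at most $8n/\delta_i$ centers. Therefore $|C_i|\le32\cdot2^in/\delta_i$, and Lemma 9 gives
$$\sum_i2^i|C_i|\le32n\sum_i\frac{4^i}{\delta_i}=O(n).\qquad∎$$

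## 5 Application: Spanner Algorithms

### 5.1 Unweighted Spanners

**Theorem 11.** *A $(10k-1)$-spanner of an unweighted graph, with $O(n^{1+1/k})$ edges, can be computed deterministically in $O(1)$ rounds of linear MPC with $O(m+n)$ total space.*

*Proof.* Compute $c$ and $F$ by Lemma 10. Every machine numbers the centers $1,2,\dots$ in nonincreasing order of level, with ties broken by name. Let $\lambda(v)$ be the number given to $c(v)$, and put $N_i=\sum_{j\ge i}|C_j|$. Every vertex $v$ of level at least $i$ then has $\lambda(v)\le N_i$.

**Algorithm.** The level of an edge is the smaller level of its two endpoints. Make each edge $\{u,v\}$, with $u<v$ and level $i$, a record with key
$$\bigl(i,\ \lambda(u)\bmod2^i,\ \lambda(v)\bmod2^i\bigr).$$
Group these records by Lemma 7. For each piece $Q$, the machine holding it computes a $(2k-1)$-spanner of $Q/c$ by Fact 3. The output $H$ consists of $F$ and the representatives of all these spanners. This takes $O(1)$ rounds.

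**Stretch.** Every edge lies in a piece. Observation 4, with $\rho=2$ and $\omega=1$, bounds its stretch by $4+5(2k-1)=10k-1$.

**Size.** Every edge of level $i$ has an endpoint in $V_i$, so there are at most $4^in$ such edges. They use at most $4^i$ keys, and so they form at most $3\cdot4^i$ pieces.

Let $\nu_Q$ be the number of vertices of $Q/c$. If $Q$ has level $i$, the numbers of these vertices lie in two residue classes of $[N_i]$ modulo $2^i$. Thus $\nu_Q\le2(N_i/2^i+1)$. By Lemmas 9 and 10,
$$\sum_Q\nu_Q\le6\sum_i2^iN_i+6\sum_i4^i\le12\sum_j2^j|C_j|+42n=O(n),$$
where the second step uses $\sum_{i\le j}2^i\le2\cdot2^j$. Since $\nu_Q\le n$, the number of edges of $H$ is at most
$$2n+\sum_QO\bigl(\nu_Q^{1+1/k}\bigr)\le2n+O\bigl(n^{1/k}\bigr)\sum_Q\nu_Q=O\bigl(n^{1+1/k}\bigr).\qquad∎$$

### 5.2 Weighted Spanners

Order the edges by weight, breaking ties by their endpoints. The minimum spanning forest $T$ consists of the edges whose endpoints are not joined by a path of earlier edges. The endpoints of any edge $e$ are joined in $T$ by edges of weight at most $w(e)$.

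The next lemma is due to Nowicki [Now21]. Appendix A derives it from Theorem 11.

**Lemma 12.** *The forest $T$ can be computed and published deterministically in $O(1)$ rounds of linear MPC with $O(m+n)$ total space.*

**Nets.** A *scale* is one of the numbers $R=1,2,4,\dots$, up to the first one that is at least the largest weight. Put
$$E_R=\{e\in E: R/2<w(e)\le R\},\qquad T_R=\{e\in T: w(e)\le R\}.$$
Let $X_R$ be a maximal set of vertices at pairwise distance more than $R$ in the forest $(V,T_R)$. Here vertices in different trees are at infinite distance. By maximality, every vertex $v$ has a point $c_R(v)\in X_R$ within distance $R$ in $T_R$. Let $A_R$ be the set of points of $X_R$ that share their tree with another point of $X_R$.

**Lemma 13.** *Every vertex of $E_R/c_R$ belongs to $A_R$, and $\sum_R|A_R|\le4n$.*

*Proof.* The endpoints $u,v$ of an edge of $E_R$ lie in the same tree of $T_R$. So if $c_R(u)\ne c_R(v)$, both points belong to $A_R$.

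For the count, view each edge $e$ of $T_R$ as a segment of length $w(e)$. For each $x\in A_R$, walk from $x$ towards another point of $X_R$ and stop after distance $R/2$. These walks are disjoint, since a common point would put two points of $X_R$ within distance $R$. Hence $|A_R|\cdot R/2\le w(T_R)$, and
$$\sum_R|A_R|\le\sum_{e\in T}\ \sum_{R\ge w(e)}\frac{2w(e)}R\le4|T|\le4n.\qquad∎$$

**Putting everything together.**

*Proof of Theorem 1.* Publish $T$ by Lemma 12. Let $G^*$ be the disjoint union of the graphs $E_R/c_R$ over all scales. By Lemma 13, it has at most $4n$ vertices, and it has at most $m$ edges.

To build $G^*$, each machine goes through the scales one at a time, without communication. It computes $X_R$, $c_R$, and $A_R$ from $T$ in $O(n)$ space, scanning vertices by name so that all machines agree. It gives the points of $A_R$ the next unused names in $[4n]$. It then translates its own edges of $E_R$ into edges of $G^*$, dropping loops. After the last scale, one sort removes parallel edges.

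Apply Theorem 11 to $G^*$, with vertex set $[4n]$. Let $H$ consist of $T$ and the representatives of the resulting spanner. This takes $O(1)$ rounds and $O(m+n)$ total space, and $H$ has $O(n^{1+1/k})$ edges.

The spanner of $G^*$ restricts to a $(10k-1)$-spanner of each $E_R/c_R$. So for $e=\{u,v\}\in E_R$, Observation 4 with $\rho=\omega=R$ gives
$$d_H(u,v)\le2R+3R(10k-1)=(30k-1)R<(60k-2)\,w(e).$$
The Congested Clique statement follows from Section 3.3. ∎

Edges of weight zero may also be allowed. They add nothing to $w(T_R)$, and $T$ already joins their endpoints at distance zero.

*Proof of Corollary 2.* Take $k=\lceil\log_2n\rceil$. The spanner has $O(n)$ edges, so we can publish it. Any machine or node can then answer distance queries locally. ∎

## A Proof of the Minimum Spanning Forest Lemma

We follow the reduction to connectivity from [HPP+15, Now21], and use Theorem 11 as the connectivity algorithm.

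*Proof of Lemma 12.* Put $t=\lceil\sqrt{1+m/n}\,\rceil$, so that $t\le n$.

**Filtering.** Make each edge $\{u,v\}$ with $u<v$ a record with key $(u\bmod t,\ v\bmod t)$, and apply Lemma 7. There are at most $2t^2+m/n\le3t^2$ pieces, each touching at most $2(n/t+1)\le4n/t$ vertices. In each piece, keep only its own minimum spanning forest. At most $12tn$ edges survive.

The endpoints of a discarded edge are joined by earlier edges, so it is not in $T$. Hence $T$ is also the minimum spanning forest of the surviving edges.

**Batches.** Sort the survivors in the edge order, and cut them into batches $B_1,\dots,B_b$ of $n$ edges, the last possibly smaller. Then $b\le12t$, so $b^2=O(1+m/n)$ and we can arrange machines in a $b\times b$ grid. Publish $B_i$ within row $i$.

Column $j$ runs Theorem 11 on $B_1\cup\dots\cup B_{j-1}$, ignoring weights, with $k=\lceil\log_2n\rceil$. This graph has at most $bn$ edges, so the $b$ machines of the column suffice. The columns use disjoint machines and run simultaneously.

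The resulting spanner $H_j$ has $O(n)$ edges and the same connected components as $B_1\cup\dots\cup B_{j-1}$. Send it to machine $(j,j)$, which also holds $B_j$. An edge $e\in B_j$ lies in $T$ exactly when $H_j$ and the edges of $B_j$ before $e$ do not connect its endpoints. So this machine finds $T\cap B_j$ locally. Finally, publish the at most $n-1$ edges of $T$. ∎
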